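\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\renewcommand{\labelenumi}{{\rm(\theenumi)}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\Lip}{{\mathcal{L}}ip}
\newcommand{\conc}{d_{\mathrm{conc}}}
\newcommand{\uF}{\underline{F}}
\newcommand{\ep}{\varepsilon}

\title[Concentration of product spaces]{An elementary proof of the concentration of product spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kazukawa determined when the products of two concentrating sequences of metric measure spaces concentrate to the product of the limits. We give a short proof of both directions of his theorem, starting from the definition of the observable distance. Sufficiency follows from Fubini's theorem and McShane's formula, and necessity from an average over four points.
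\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper concerns the behavior of Gromov's concentration under products. Two metric measure spaces are close in the observable distance when, after the spaces are suitably coupled, every $1$-Lipschitz function on either one is close in measure to a $1$-Lipschitz function on the other. Convergence in this distance is called concentration \cite{Grmv}. The sequences that concentrate to a single point are the L\'evy families, such as the unit spheres of increasing dimension.

Gromov observed in \cite[3.$\frac12$.46]{Grmv} that the $l_p$-products of a fixed space with the members of a L\'evy family concentrate to the fixed space. Kazukawa \cite{Kaz} settled the case where both factors vary and both limits are arbitrary. The difficulty is that the hypothesis controls only functions of one variable, whereas the conclusion concerns all $1$-Lipschitz functions of two variables.

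His theorem covers a wide class of products. Put $\R_+ := [0,+\infty)$. A function $F \colon \R_+^2 \to \R_+$ is \emph{metric preserving} if
\[
d_F((x,y),(x',y')) := F(d_X(x,x'), d_Y(y,y'))
\]
is a metric on $X \times Y$ whenever $X$ and $Y$ are metric spaces. Let $\F^2$ be the set of continuous metric preserving functions. For $F \in \F^2$ and metric measure spaces $X$ and $Y$, we write $X \times_F Y$ for $(X \times Y, d_F, m_X \otimes m_Y)$. The $l_p$-norm gives the $l_p$-product $X \times_p Y$. A metric preserving function need not be an \emph{isotone}, that is, nondecreasing in each variable. The largest isotone below $F$ is
\[
\uF(s,t) := \inf\{F(s',t') \mid s' \geq s,\ t' \geq t\}.
\]

\begin{thm}[{Kazukawa \cite[Theorem 1.1]{Kaz}}]\label{main}
Suppose that $F_n \in \F^2$ converges pointwise to $F \in \F^2$. The following conditions are equivalent.
\begin{enumerate}
\item Whenever metric measure spaces $X_n$ and $Y_n$ concentrate to metric measure spaces $X$ and $Y$ respectively, $X_n \times_{F_n} Y_n$ concentrates to $X \times_F Y$.
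\item $F_n(s,t) - \uF_n(s,t) \to 0$ as $n \to \infty$ for every $(s,t) \in \R_+^2$.
\end{enumerate}
\end{thm}

Condition (2) is automatic for isotones, which gives the basic case.

\begin{cor}[{\cite[Corollary 1.3]{Kaz}}]
If $X_n$ and $Y_n$ concentrate to $X$ and $Y$, and $p_n \to p$ in $[1,+\infty]$, then $X_n \times_{p_n} Y_n$ concentrates to $X \times_p Y$.
\end{cor}

The proof in \cite{Kaz} is the only earlier one known to us. For $(2) \Rightarrow (1)$, it represents concentration by maps to the limit spaces and applies Gromov's fibration theorem \cite[Theorem 9.8]{MMG}. It then compares the L\'evy means of a function on small product cells, using Prokhorov estimates, Strassen's theorem, and bounds for the observable diameter of a product. For $(1) \Rightarrow (2)$, it uses rotations of spheres to identify the limit of a sequence of products as a certain four-point space.

Our proof needs none of these steps. For $(2) \Rightarrow (1)$, we assign to each cell a \emph{low quantile} $c_k$ of the given function $f$. Then $f \geq c_k$ on most of the cell by definition. On the other hand, a Fubini argument (Lemma \ref{two}) shows that the sublevel set $\{f \leq c_k\}$ can be reached from most points of the whole space, at essentially the distance prescribed by the limit. These two facts say that $f$ is close to the minimum of the cones of height $c_k$ at the centers of the cells, and this minimum is automatically $1$-Lipschitz. For $(1) \Rightarrow (2)$, we do not compute any limit. We lift a single distance function and compare its mean with its minimum. Apart from basic measure theory, the only result quoted is that a Borel probability measure on a complete separable metric space is an image of Lebesgue measure.

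Several ingredients come from earlier work. The description of the observable distance by couplings is due to Nakajima \cite{Nak}, and the estimates in Section \ref{mpf} rest on the triangle criterion of Bors\'ik and Dobo\v{s} \cite{BD}. Minima of cones go back to McShane \cite{McS}. Small cells, and the distance from a set as a test function, appear both in the proof of the fibration theorem in \cite{MMG} and in \cite{Kaz}. Lemma \ref{two} adapts the classical argument by sections for a product of two L\'evy families (see \cite[Chapter 1]{Led}) to limits that are not points. The test spaces in Section \ref{nece}, two-point spaces multiplied by L\'evy families with an antipodal map, are Kazukawa's, with cubes in place of his spheres.

The two implications are proved in Sections \ref{suff} and \ref{nece}. Section \ref{Nfac} treats any finite number of factors, and so recovers \cite[Theorems 1.4 and 6.1]{Kaz} as well.

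\section{Preliminaries}

We recall the definitions, following \cite{MMG}, and restate them in terms of couplings.

\subsection{Metric measure spaces}

A \emph{metric measure space}, or \emph{mm-space}, is a complete separable metric space $X$ with a Borel probability measure $m_X$. As usual, $m_X$ is assumed to have full support. We write $d$ for the metric when the space is clear, $U_r(a)$ for the open ball of radius $r$ about $a$, and $\Lip_1(X)$ for the set of real $1$-Lipschitz functions on $X$.

Let $\mathcal{L}^1$ be Lebesgue measure on $I := [0,1)$. A \emph{parameter} of $X$ is a Borel map $\varphi \colon I \to X$ with $\varphi_* \mathcal{L}^1 = m_X$. Every Borel probability measure on a complete separable metric space is the push-forward of $\mathcal{L}^1$ by a Borel map \cite[Lemma 4.2]{MMG}.

\subsection{Observable distance}

The \emph{Ky Fan distance} of two Borel functions $u, v$ on $I$ is the infimum of the $\ep \geq 0$ with $\mathcal{L}^1(|u - v| > \ep) \leq \ep$. Let $d_{\mathrm{H}}$ be the associated Hausdorff distance.

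\begin{dfn}[Observable distance]
For mm-spaces $X'$ and $X$, put
\[
\conc(X',X) := \inf_{\varphi,\psi} d_{\mathrm{H}}\bigl(\{u' \circ \varphi \mid u' \in \Lip_1(X')\},\ \{u \circ \psi \mid u \in \Lip_1(X)\}\bigr),
\]
where $\varphi$ and $\psi$ range over the parameters of $X'$ and $X$. We say that $X_n$ \emph{concentrates} to $X$ if $\conc(X_n,X) \to 0$.
\end{dfn}

\begin{dfn}[$\delta$-Coupling]
Let $\delta > 0$, and let $\pi$ be a \emph{coupling} of $X'$ and $X$, that is, a Borel probability measure on $X' \times X$ with marginals $m_{X'}$ and $m_X$. Functions $u' \in \Lip_1(X')$ and $u \in \Lip_1(X)$ are \emph{$\delta$-close} if
\[
\pi\{(x',x) \mid |u'(x') - u(x)| > \delta\} < \delta.
\]
We call $\pi$ a \emph{$\delta$-coupling} if every $1$-Lipschitz function on either space is $\delta$-close to some $1$-Lipschitz function on the other.
\end{dfn}

\begin{lem}[cf.\ \cite{Nak}]\label{coup}
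If $\conc(X',X) < \delta$, then $X'$ and $X$ have a $\delta$-coupling. If they have a $\delta$-coupling, then $\conc(X',X) \leq \delta$.
\end{lem}

\begin{proof}
Parameters $\varphi, \psi$ for which the Hausdorff distance is less than $\delta$ give the $\delta$-coupling $(\varphi,\psi)_* \mathcal{L}^1$. Conversely, a $\delta$-coupling can be written as $(\varphi,\psi)_* \mathcal{L}^1$. Then $\varphi$ and $\psi$ are parameters, and the Hausdorff distance is at most $\delta$.
\end{proof}

\section{Products of metric measure spaces}

\subsection{Metric preserving functions}\label{mpf}

Inequalities and absolute values in $\R^2$ are taken coordinatewise.

\begin{lem}\label{mod}
Let $F \in \F^2$ and let $\alpha, \beta, \gamma \in \R_+^2$ satisfy $|\alpha - \beta| \leq \gamma$. Then
\[
|F(\alpha) - F(\beta)| \leq 2F(\gamma) \quad \text{and} \quad |\uF(\alpha) - \uF(\beta)| \leq F(\gamma).
\]
\end{lem}

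\begin{proof}
Suppose that, in each coordinate, three vectors give the side lengths of a possibly degenerate Euclidean triangle. Then their images under $F$ satisfy the triangle inequalities, because $d_F$ is a metric on $\R^2 \times \R^2$. The triples $(\alpha, \beta, |\alpha-\beta|)$ and $(|\alpha-\beta|, \gamma, \gamma)$ yield
\[
|F(\alpha) - F(\beta)| \leq F(|\alpha - \beta|) \leq 2F(\gamma).
\]
If $\beta' \geq \beta$, then $\beta' + \gamma \geq \alpha$, so the triple $(\beta'+\gamma, \beta', \gamma)$ yields
\[
\uF(\alpha) \leq F(\beta' + \gamma) \leq F(\beta') + F(\gamma).
\]
Take the infimum over $\beta'$, and then exchange $\alpha$ and $\beta$.
\end{proof}

The function $F$ is continuous and vanishes exactly at the origin, and the lemma gives $F(\gamma) \geq F(\alpha)/2$ for $\gamma \geq \alpha$. Hence $d_F$ is uniformly equivalent to the $l_\infty$-metric. In particular $X \times_F Y$ is an mm-space with the product topology.

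\begin{lem}\label{unif}
Under condition {\rm (2)} of Theorem \ref{main}, the limit $F$ is an isotone, and both $F_n$ and $\uF_n$ converge to $F$ uniformly on bounded sets.
\end{lem}

\begin{proof}
The isotones $\uF_n$ converge pointwise to $F$, so $F$ is an isotone. Cover a bounded set by finitely many squares of side $r$. By Lemma \ref{mod}, on each square $F_n$ and $\uF_n$ oscillate by at most $2F_n(r,r)$, and $F$ by at most $2F(r,r)$. Using convergence at $(r,r)$ and at one point of each square, we see that the upper limit of either uniform error is at most $4F(r,r)$. Let $r \to 0$.
\end{proof}

\subsection{Distances to sets of positive measure}

The next lemma is the only property of the factors that is needed to approximate a function of two variables.

\begin{lem}\label{one}
Let $\pi$ be a $\delta$-coupling of $X'$ and $X$, and let $a \in X$ and $r > 0$. If a Borel set $A \subset X'$ satisfies $\pi(A \times U_r(a)) \geq \delta$, then
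\[
\pi\{(x',x) \mid d(x',A) < d(x,a) + r + 2\delta\} > 1 - \delta.
\]
\end{lem}

\begin{proof}
Choose $u \in \Lip_1(X)$ that is $\delta$-close to $d(\cdot,A)$. The set of pairs $(x',x)$ with $|d(x',A) - u(x)| \leq \delta$ has measure greater than $1-\delta$, so it meets $A \times U_r(a)$. Thus $u(x_0) \leq \delta$ for some $x_0 \in U_r(a)$. Every pair in this set now satisfies
\[
d(x',A) \leq u(x) + \delta \leq d(x,x_0) + 2\delta < d(x,a) + r + 2\delta. \qedhere
\]
\end{proof}

This property passes to products. Let $\pi$ be a $\delta$-coupling of $X'$ and $X$, and $\rho$ a $\delta$-coupling of $Y'$ and $Y$. We regard $\Pi := \pi \otimes \rho$ as a measure on pairs $(z',z)$, where $z' = (x',y') \in X' \times Y'$ and $z = (x,y) \in X \times Y$.

\begin{lem}\label{two}
Let $R = U_r(a) \times U_r(b) \subset X \times Y$, and let $A \subset X' \times Y'$ be a Borel set with $\Pi(A \times R) \geq 2\delta$. Let $G$ be the set of pairs $(z',z)$ for which some $(a',b') \in A$ satisfies
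\begin{equation}\label{reach}
d(x',a') < d(x,a) + r + 2\delta, \qquad d(y',b') < d(y,b) + r + 2\delta.
\end{equation}
Then $\Pi(G) \geq 1 - 2\delta$.
\end{lem}

\begin{proof}
The set $G$ is open, hence measurable. Put
\[
A_{b'} := \{a' \in X' \mid (a',b') \in A\}, \quad S := \{b' \in Y' \mid \pi(A_{b'} \times U_r(a)) \geq \delta\}.
\]
By Fubini's theorem, $S$ is a Borel set and
\[
2\delta \leq \Pi(A \times R) \leq \rho(S \times U_r(b)) + \delta.
\]
So Lemma \ref{one} applies to $S$. For all $(y',y)$ in a set of $\rho$-measure greater than $1-\delta$, there is $b' \in S$ satisfying the second inequality in \eqref{reach}.

Fix such a pair $(y',y)$ and such a point $b'$. Since $b' \in S$, Lemma \ref{one} applies to $A_{b'}$. For all $(x',x)$ in a set of $\pi$-measure greater than $1-\delta$, there is $a' \in A_{b'}$ satisfying the first inequality in \eqref{reach}. Thus the section of $G$ at $(y',y)$ has $\pi$-measure greater than $1-\delta$. Fubini's theorem gives $\Pi(G) \geq (1-\delta)^2 \geq 1 - 2\delta$.
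\end{proof}

\section{Convergence of products}\label{suff}

\begin{proof}[Proof of {\rm ``$(2) \Rightarrow (1)$''} of Theorem \ref{main}]
Put $Z_n := X_n \times_{F_n} Y_n$ and $Z := X \times_F Y$, and fix $\ep > 0$. By Lemma \ref{coup}, it suffices to find a $4\ep$-coupling of $Z_n$ and $Z$ for all large $n$.

Choose $r > 0$ with $F(3r,3r) \leq \ep$. Since $F = \uF$ by Lemma \ref{unif}, Lemma \ref{mod} gives
\begin{equation}\label{cont}
|F(\alpha) - F(\beta)| \leq \ep \quad \text{if } |\alpha - \beta| \leq (3r,3r).
\end{equation}
By separability, there are points $z_k = (a_k,b_k) \in Z$, $k = 1,\dots,M$, such that the union $R$ of the cells $R_k := U_r(a_k) \times U_r(b_k)$ has $m_Z(R) > 1-\ep$. The cells may overlap. Note that
\begin{equation}\label{cell}
d_F(z,z_k) \leq \ep \quad \text{for } z \in R_k.
\end{equation}
Choose $D$ such that $d(x,a_k) + 3r \leq D$ and $d(y,b_k) + 3r \leq D$ for all $(x,y) \in R$ and all $k$. Choose $\delta > 0$ with
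\[
\delta \leq r, \qquad 4M\delta \leq \ep, \qquad 2\delta < \min_k m_Z(R_k).
\]
By Lemmas \ref{coup} and \ref{unif}, for all large $n$ there are $\delta$-couplings $\pi$ of $X_n$ and $X$, and $\rho$ of $Y_n$ and $Y$, and moreover
\begin{equation}\label{sand}
F - \ep \leq \uF_n \leq F_n \leq F + \ep \quad \text{on } [0,D]^2.
\end{equation}
Fix such an $n$. The following two claims show that $\Pi := \pi \otimes \rho$ is a $4\ep$-coupling of $Z_n$ and $Z$. As before, we write $z' = (x',y') \in Z_n$ and $z = (x,y) \in Z$.

\begin{claim}
Every $f \in \Lip_1(Z_n)$ is $4\ep$-close to some $g \in \Lip_1(Z)$.
\end{claim}

\begin{proof}
Since $0 < 2\delta < m_Z(R_k)$, there is a quantile $c_k \in \R$ with
\[
\Pi(\{f < c_k\} \times R_k) \leq 2\delta \leq \Pi(\{f \leq c_k\} \times R_k).
\]
Define $g \in \Lip_1(Z)$ by
\[
g(z) := \min_k \bigl( c_k + d_F(z,z_k) \bigr).
\]
Let $G_k$ be the set given by Lemma \ref{two} for $\{f \leq c_k\}$ and $R_k$. Discard the pairs $(z',z)$ with $z \notin R$, the sets $\{f < c_k\} \times R_k$, and the complements of the sets $G_k$. The discarded measure is less than $\ep + 4M\delta \leq 2\ep$. Let $(z',z)$ be a remaining pair.

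For an index $k$ with $z \in R_k$, we have $f(z') \geq c_k$, and so by \eqref{cell},
\[
g(z) \leq c_k + \ep \leq f(z') + \ep.
\]
For an arbitrary index $k$, since $(z',z) \in G_k$, there is $(a',b') \in Z_n$ with $f(a',b') \leq c_k$ and
\[
d(x',a') < d(x,a_k) + 3r \leq D, \qquad d(y',b') < d(y,b_k) + 3r \leq D.
\]
Using \eqref{sand}, the isotonicity of $F$, and \eqref{cont}, we obtain
\begin{align*}
f(z') &\leq c_k + F_n(d(x',a'), d(y',b')) \\
&\leq c_k + F(d(x,a_k) + 3r, d(y,b_k) + 3r) + \ep \\
&\leq c_k + d_F(z,z_k) + 2\ep.
\end{align*}
Minimizing over $k$ gives $f(z') \leq g(z) + 2\ep$.
\end{proof}

\begin{claim}
Every $g \in \Lip_1(Z)$ is $4\ep$-close to some $f \in \Lip_1(Z_n)$.
\end{claim}

\begin{proof}
Choose $u_k \in \Lip_1(X_n)$ and $v_k \in \Lip_1(Y_n)$ that are $\delta$-close to $d(\cdot,a_k)$ and $d(\cdot,b_k)$ respectively. Taking absolute values, we may assume that $u_k, v_k \geq 0$. Put
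\[
f(x',y') := \min_k \bigl( g(z_k) + \uF_n(u_k(x'), v_k(y')) \bigr).
\]
By the second inequality of Lemma \ref{mod}, $f$ is $1$-Lipschitz for $d_{F_n}$.

Outside a set of measure less than $\ep + 2M\delta \leq 2\ep$, we have $z \in R$ and
\[
|u_k(x') - d(x,a_k)| \leq \delta, \qquad |v_k(y') - d(y,b_k)| \leq \delta \qquad \text{for all } k.
\]
For such pairs, \eqref{sand} and \eqref{cont} show that $f(z')$ is within $2\ep$ of
\[
\min_k \bigl( g(z_k) + d_F(z,z_k) \bigr).
\]
This minimum lies between $g(z)$ and $g(z) + 2\ep$, by the Lipschitz property of $g$ and \eqref{cell}. Hence $|f(z') - g(z)| \leq 4\ep$.
\end{proof}

This proves the implication.
\end{proof}

\section{The necessity of the condition}\label{nece}

For $\ell > 0$, let $Q(k,\ell)$ be the cube $\{0,1\}^k$ with the uniform measure and the metric $d(p,p') := (\ell/k)\sum_i |p_i - p'_i|$. The antipodal map $p \mapsto \bar p := (1-p_i)_i$ preserves the measure, and $d(p,\bar p) = \ell$ for every $p$. We recall a standard fact.

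\begin{lem}\label{cube}
If $k_n \geq n\ell_n^2$, then $Q(k_n,\ell_n)$ concentrates to a point.
\end{lem}

\begin{proof}
Let $u$ be $1$-Lipschitz, and let $u_i$ be its conditional expectation given the first $i$ coordinates. The $k_n$ differences $u_i - u_{i-1}$ are orthogonal in $L^2$ and bounded in absolute value by $\ell_n/k_n$. So the variance of $u$ is at most $\ell_n^2/k_n \leq 1/n$. By Chebyshev's inequality, $u$ is $\delta$-close to a constant as soon as $n\delta^3 > 1$. Apply Lemma \ref{coup}.
\end{proof}

\begin{proof}[Proof of {\rm ``$(1) \Rightarrow (2)$''} of Theorem \ref{main}]
Fix $s, t \geq 0$. By the continuity of $F_n$, there are $s_n > s$ and $t_n > t$ with $F_n(s_n,t_n) < \uF_n(s,t) + 1/n$. Since $\uF_n(s,t) \leq F_n(s,t) \to F(s,t)$, it suffices to prove
\begin{equation}\label{goal}
F(s,t) \leq \liminf_{n \to \infty} F_n(s_n,t_n).
\end{equation}

Give the subsets $X := \{0,s\}$ and $Y := \{0,t\}$ of $\R$ their uniform measures; either may be a single point. By Lemma \ref{cube}, there are cubes $P_n$ and $Q_n$, of diameters $s_n - s$ and $t_n - t$, that concentrate to a point. By the implication already proved, $X \times_1 P_n$ and $Y \times_1 Q_n$ concentrate to $X$ and $Y$. We now apply (1) twice. The spaces
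\[
Z_n := (X \times_1 P_n) \times_{F_n} (Y \times_1 Q_n) \quad \text{and} \quad W_n := P_n \times_{F_n} Q_n
\]
concentrate to $Z := X \times_F Y$ and to a point, respectively. Choose $\delta_n \to 0$ larger than both observable distances, and a $\delta_n$-coupling $\Pi_n$ of $Z_n$ and $Z$. As a measure space $Z_n$ is $Z \times W_n$, and we write its points as $(x,y,p,q)$. Each slice $\{z\} \times W_n$ is an isometric copy of $W_n$.

Let $g := d_F(\cdot,(0,0)) \in \Lip_1(Z)$ and $L := \max g$. Choose $f_n \in \Lip_1(Z_n)$ that is $\delta_n$-close to $g$. By truncation we may assume that $0 \leq f_n \leq L$, and then
\[
\|f_n - g\|_{L^1(\Pi_n)} \leq (1+L)\delta_n.
\]
Let $h_n(z)$ be the mean of $f_n(z,\cdot)$ over $W_n$. Each $f_n(z,\cdot)$ is $\delta_n$-close to a constant, which we may take in $[0,L]$. It is therefore within $(1+L)\delta_n$ of that constant in $L^1(m_{W_n})$, and within $2(1+L)\delta_n$ of its mean. Regarding $h_n$ as a function on $Z_n$, we conclude that
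\[
\|h_n - g\|_{L^1(\Pi_n)} \leq 3(1+L)\delta_n \to 0.
\]
Since $h_n \geq 0$ and $g$ vanishes on a set of measure at least $1/4$, it follows that
\begin{equation}\label{limits}
\min h_n \to 0, \qquad 4\int_Z h_n \, dm_Z \to F(s,0) + F(0,t) + F(s,t).
\end{equation}

Let $(x,y) \in Z$ minimize $h_n$. As $f_n$ is $1$-Lipschitz, for all $(p,q) \in W_n$ we have
\begin{align*}
f_n(s-x,y,p,q) &\leq f_n(x,y,p,q) + F_n(s,0), \\
f_n(x,t-y,p,q) &\leq f_n(x,y,p,q) + F_n(0,t), \\
f_n(s-x,t-y,\bar p,\bar q) &\leq f_n(x,y,p,q) + F_n(s_n,t_n).
\end{align*}
Averaging over $(p,q)$ and adding, we get
\begin{align*}
4\int_Z h_n \, dm_Z &= h_n(x,y) + h_n(s-x,y) + h_n(x,t-y) + h_n(s-x,t-y) \\
&\leq 4\min h_n + F_n(s,0) + F_n(0,t) + F_n(s_n,t_n).
\end{align*}
Letting $n \to \infty$ and using \eqref{limits}, we obtain \eqref{goal}.
\end{proof}

\section{Products of $N$ spaces}\label{Nfac}

For $N \geq 1$, define the class $\F^N$, the function $\uF$, and the product of $N$ mm-spaces generated by $F \in \F^N$ just as for $N = 2$. When $N = 1$, this product is $(X, F \circ d_X, m_X)$.

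\begin{thm}[{\cite[Theorems 1.4 and 6.1]{Kaz}}]
Suppose that $F_n \in \F^N$ converges pointwise to $F \in \F^N$. The following conditions are equivalent.
\begin{enumerate}
\item Whenever $X_n^i$ concentrates to $X^i$ for $i = 1,\dots,N$, the product of the $X_n^i$ generated by $F_n$ concentrates to the product of the $X^i$ generated by $F$.
\item $F_n - \uF_n \to 0$ pointwise.
\item $F_n - \uF_n \to 0$ uniformly on bounded sets.
\end{enumerate}
\end{thm}

\begin{proof}
Lemmas \ref{mod} and \ref{unif} hold on $\R_+^N$ with the same proofs. In particular (2) and (3) are equivalent.

Lemma \ref{two} holds for $N$ factors with the hypothesis $\Pi(A \times R) \geq N\delta$ and the conclusion $\Pi(G) \geq 1 - N\delta$, the inequalities \eqref{reach} being imposed in every coordinate. For $N = 1$ this is Lemma \ref{one}. For the inductive step, let $Y'$ and $Y$ be the last factors, and let $S$ be the set of $b' \in Y'$ whose section $A_{b'}$ satisfies the hypothesis for $N-1$ factors. Fubini's theorem gives $N\delta \leq \rho(S \times U_r(b)) + (N-1)\delta$. Applying Lemma \ref{one} to $S$ and the inductive hypothesis to $A_{b'}$, we get
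\[
\Pi(G) \geq (1-\delta)(1-(N-1)\delta) \geq 1 - N\delta.
\]
The argument of Section \ref{suff} now proves $(2) \Rightarrow (1)$, once we require $2NM\delta \leq \ep$ and $N\delta < \min_k m_Z(R_k)$ and take the quantiles at level $N\delta$.

For $(1) \Rightarrow (2)$, fix $\sigma \in \R_+^N$ and choose $\sigma_n$, larger than $\sigma$ in every coordinate, with $F_n(\sigma_n) < \uF_n(\sigma) + 1/n$. Construct $Z = \prod_i \{0,\sigma^i\}$, $Z_n$, $f_n$ and $h_n$ as in Section \ref{nece}. For $J \subset \{1,\dots,N\}$, let $\sigma_J$ be obtained from $\sigma$ by setting the coordinates outside $J$ to zero. The analogue of \eqref{limits} is
\[
\min h_n \to 0, \qquad 2^N \int_Z h_n \, dm_Z \to \sum_J F(\sigma_J).
\]
For a proper subset $J$, the reflection $x^i \mapsto \sigma^i - x^i$ of the coordinates in $J$ moves every point of $Z_n$ by $F_n(\sigma_J)$. The reflection of all coordinates, combined with the antipodal maps of the cubes, moves every point by $F_n(\sigma_n)$. Averaging as before gives
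\[
2^N \int_Z h_n \, dm_Z \leq 2^N \min h_n + \sum_{J \text{ proper}} F_n(\sigma_J) + F_n(\sigma_n).
\]
In the limit the terms with $J$ proper cancel. This leaves $F(\sigma) \leq \liminf_n F_n(\sigma_n)$, which proves (2).
\end{proof}

\end{document}
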